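\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\OOO}{\mathcal O}
\newcommand{\HHH}{\mathcal H}
\newcommand{\BBB}{\mathcal B}
\newcommand{\SSS}{\mathcal S}
\newcommand{\PPP}{\mathcal P}
\newcommand{\FFF}{\mathcal F}
\newcommand{\GGG}{\mathcal G}
\newcommand{\AAA}{\mathcal A}
\newcommand{\hG}{\widehat\Gamma}

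\begin{document}
\title{Classification of all categories of two-colored partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Categories of two-colored partitions describe the representation theory of unitary easy quantum groups. Gromada classified the globally colorized ones. We remove this hypothesis and classify all categories. In the non-hyperoctahedral case, we prove that the list constructed by Mang and Weber is complete. The hyperoctahedral categories correspond bijectively to wall systems, which consist of a quotient of a free group and two relations on the edges of its Cayley graph. We also construct every non-hyperoctahedral unitary easy quantum group from a crossed product of a graph product by a cyclic group.
\end{abstract}

\maketitle

\section*{Introduction}

This article solves the classification problem for categories of two-colored partitions posed by Tarrago and Weber \cite{TW18}. A \emph{two-colored partition} is a finite row of white and black points that are grouped into \emph{blocks}. It can be written as a word with one letter for each block, in lower case at white points and in upper case at black ones. For instance, $\mathsf{aaBB}$ is a white pair followed by a black pair. A \emph{category} is a set of such partitions that contains $\mathsf{aA}$ and $\mathsf{Aa}$ and is stable under four operations recalled in Section~\ref{sec.cat}.

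The motivation comes from compact quantum groups. By Woronowicz's Tannaka--Krein duality \cite{Wor88}, a category defines a quantum group $S_n\subset G\subset U_n^+$ for each $n$. These are the \emph{unitary easy quantum groups} \cite{TW17}. They generalize the orthogonal easy quantum groups of Banica and Speicher \cite{BS09}, whose classification was finished by Raum and Weber \cite{RW16}.

Two-colored categories fall into four cases $\OOO$, $\BBB$, $\SSS$ and $\HHH$, the last of which is called \emph{hyperoctahedral}. The following was known.
\begin{itemize}
\item Tarrago and Weber \cite{TW18} classified the non-crossing categories and those belonging to classical groups.
\item Gromada \cite{Gro18} classified the \emph{globally colorized} categories, that is, those containing $\mathsf{aaBB}$.
\item Mang and Weber \cite{MW20,MW21a} classified the categories with $U_n\subset G\subset U_n^+$. In \cite{MW21b} they defined a large family of non-hyperoctahedral categories by numerical invariants, and in \cite{MW21c} they proved that the invariants take no other values. To conclude that the family is complete, one still has to show that the invariants determine the category. We know of no published proof of this.
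\item In case $\HHH$, Maa\ss en \cite{Maa21} classified the group-theoretical categories, and Mang \cite[Chapter 1]{Man22} found and parametrized a further family (see \cite{FGS26} for an application).
\end{itemize}
The general problem is described as ongoing in \cite{Man24}. Our main result needs no hypothesis on the category.

\begin{mainthm}[Theorems \ref{T.nonhyp} and \ref{T.hyp}]\label{ThA}
Every category of two-colored partitions occurs exactly once in the following list.
\begin{enumerate}
\item The categories $\OOO(k,\Lambda,X)$, $\BBB(k,\Lambda,X)$ and $\SSS(k,\Lambda,X)$ with the parameters of Table~\ref{t}.
\item The categories $\CC(W)$, where $W=(N,\sim,\bowtie)$ is a wall system such that $ab^{-1}\notin N$ for distinct letters $a,b$.
\end{enumerate}
The second item consists precisely of the hyperoctahedral categories.
\end{mainthm}

In a wall system, $N$ is a normal subgroup of the free group $F$ on countably many letters. The relation $\sim$ divides the edges of the Cayley graph of $F/N$ into classes called walls, and $\bowtie$ records which walls may cross. These data obey three axioms that do not mention partitions (Definition~\ref{D.wall}). So part (2) is a classification by group-theoretical data rather than by numbers. The same is true of \cite{RW16} and \cite{Gro18}, whose lists contain a family indexed by normal subgroups. To show how the axioms are used, we determine the hyperoctahedral categories containing $\mathsf a^d\mathsf B^d$ for every prime $d$. The case $d=2$ gives back the hyperoctahedral parts of those two classifications, neither of which is used in our proofs.

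The idea of reading partitions as relations in a group is due to Raum and Weber \cite{RW14}. Their group does not distinguish a category from its closure under joining blocks. We attach to each point an integer as well as a letter. The resulting larger group determines every category, and its relations can be broken up into relations involving at most two blocks.

The classification also yields a construction of the quantum groups in part (1).

\begin{mainthm}[Theorem \ref{T.qg}]\label{ThB}
The Hopf $*$-algebra of a non-hyperoctahedral unitary easy quantum group is generated by the entries of $v_0z$ in a crossed product $\AAA\rtimes\Z_k$. Here $\AAA$ is generated by biunitary, bistochastic or magic matrices $v_h$, $h\in\Z$, which are identified according to $\Lambda$ and commute according to $X$, and $z$ implements the shift $v_h\mapsto v_{h+1}$.
\end{mainthm}

Section~\ref{sec.cat} fixes the notation, and Section~\ref{sec.groups} introduces the two groups attached to a category. The two parts of Theorem~\ref{ThA} are proved in Sections~\ref{sec.nonhyp} and~\ref{sec.hyp}. Quantum groups appear only in Section~\ref{sec.qg}, which contains the proof of Theorem~\ref{ThB}.

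\section{Categories of partitions}\label{sec.cat}

We use partitions on one row. By \cite[Section 1.5]{Gro18}, this is equivalent to the two-row setting of \cite{TW18}.

\subsection{Partitions}

A \emph{partition} $p$ of length $r\in\N_0$ is a decomposition of the set of \emph{points} $\{1,\dots,r\}$ into non-empty \emph{blocks}, together with a color $\epsilon_i\in\{1,-1\}$ for each point. The value $1$ means white and $-1$ means black. We put $c(p):=\sum_i\epsilon_i$. A partition $q$ is \emph{finer} than $p$ if it has the same points and colors and each of its blocks lies in a block of $p$.

Two distinct blocks $B,B'$ \emph{cross} if there are $i<j$ in $B$ such that $B'$ has a point inside and a point outside the interval $(i,j)$. This relation is symmetric and depends only on the cyclic order of the points.

\subsection{Operations and categories}

The \emph{tensor product} $p\otimes q$ places $q$ to the right of $p$. The \emph{reflection} $\tilde p$ reverses the order of the points and inverts their colors. The \emph{rotation} moves the last point to the front. If $\epsilon_i=-\epsilon_{i+1}$, the \emph{contraction} $\Pi_ip$ unites the blocks of $i$ and $i+1$ and deletes these two points. Since $i$ and $i+1$ are neighbors,
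\begin{equation}\label{eq.cross}
\text{a block crossing the united block crosses the block of $i$ or of $i+1$ in $p$.}
\end{equation}

A \emph{category} is a set $\CC$ of partitions that contains $\mathsf{aA}$ and $\mathsf{Aa}$ and is closed under these operations. The set $c(\CC)$ is a subgroup of $\Z$. Its generator $k(\CC)\in\N_0$ is the \emph{degree of reflection}. Throughout, $\Z_0$ means $\Z$.

\subsection{The four cases}

A category is in \emph{case $\OOO$} if it contains neither $\mathsf{aB}$ nor $\mathsf{aAaA}$, in \emph{case $\BBB$} if it contains only $\mathsf{aB}$, in \emph{case $\HHH$} if it contains only $\mathsf{aAaA}$, and in \emph{case $\SSS$} if it contains both.

\begin{lem}[\cite{TW18}]\label{L.cases}
If some partition in a category $\CC$ has a block of size one, then $\mathsf{aB}\in\CC$. If some partition in $\CC$ has a block of size at least three, then $\mathsf{aAaA}\in\CC$.
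\end{lem}
\begin{proof}
We can \emph{double} a segment of $p\in\CC$: rotate it to the end, form $p\otimes\tilde p$, and contract every point outside the segment with its mirror image. A block gets joined to its mirror image exactly if it has a point outside the segment.

Doubling a singleton gives $\mathsf{aB}$ up to rotation. Next, double a segment whose ends are consecutive points of a block of size at least three. The two middle points of the result have opposite colors and lie in a block of size four. Doubling these two points gives $\mathsf{aAaA}$ up to rotation.
\end{proof}

\section{Groups associated to a category}\label{sec.groups}

Fix a countably infinite set $A$ of \emph{letters}. Let $F$ be the free group on $A$, and let $\widehat F$ be the free group on $A\times\Z$.

\begin{defn}
A \emph{labeling} $\ell$ of a partition $p$ assigns a letter to each block. It need not be injective. We write $\ell_i$ for the letter of the block of $i$. A \emph{charge} is a vector $\mu\in\Z^r$ whose sum over each block is zero. We define the unreduced words
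$$w(p,\ell):=\ell_1^{\epsilon_1}\cdots\ell_r^{\epsilon_r},\qquad
w(p,\ell,\mu):=(\ell_1,\epsilon_1\mu_1)^{\epsilon_1}\cdots(\ell_r,\epsilon_r\mu_r)^{\epsilon_r}.$$
\end{defn}

\begin{lem}\label{L.normal}
Let $\CC$ be a category. There is a normal subgroup $\widehat N_\CC\unlhd\widehat F$ such that a word represents an element of $\widehat N_\CC$ if and only if it equals $w(p,\ell,\mu)$, letter by letter, for some $p\in\CC$ and some $\ell,\mu$. In the same way, the words $w(p,\ell)$ define a normal subgroup $N_\CC\unlhd F$.
\end{lem}
\begin{proof}
The set of words $w(p,\ell,\mu)$ with $p\in\CC$ is closed under concatenation, cyclic shifts and inversion. For the last, reflect $p$ and negate the charge. The set contains $xx^{-1}$ and $x^{-1}x$ for every generator $x$, so it is closed under inserting these words anywhere.

Suppose that such a factor occupies the places $i,i+1$ of $w(p,\ell,\mu)$. Then $\epsilon_i=-\epsilon_{i+1}$, $\ell_i=\ell_{i+1}$ and $\mu_i+\mu_{i+1}=0$. Hence $\ell$ and $\mu$ restrict to a labeling and a charge of $\Pi_ip$, and the factor can be deleted. So our set is the full preimage of a subgroup of $\widehat F$. This subgroup is normal because of the cyclic shifts. The proof for $N_\CC$ is the same without charges.
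\end{proof}

We put $\hG_\CC:=\widehat F/\widehat N_\CC$. This group determines the category.

\begin{lem}\label{L.detect}
Let $\ell$ be an injective labeling of a partition $p$. If $w(p,\ell,\mu)=1$ in $\hG_\CC$ for every charge $\mu$, then $p\in\CC$.
\end{lem}
\begin{proof}
In each block $B$, give one point the charge $1-|B|$ and all others the charge $1$. Then no non-empty proper subset of a block has total charge zero. By Lemma~\ref{L.normal}, $w(p,\ell,\mu)$ is also the word of some $q\in\CC$. The points of $q$ have the same colors, letters and charges as those of $p$. Since $\ell$ is injective, $q$ is finer than $p$. Since every block of $q$ has total charge zero, $q=p$.
\end{proof}

We will check the hypothesis of this lemma as follows.

\begin{lem}\label{L.cancel}
Let $p$ be a partition of length $r$, and let $g_1,\dots,g_r$ be elements of a group. Suppose that the ordered product of the $g_i$ over each block is $1$, and that $g_i$ commutes with $g_j$ whenever $i$ and $j$ lie in crossing blocks. Then $g_1\cdots g_r=1$.
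\end{lem}
\begin{proof}
Choose a block $B$ with $\max B-\min B$ minimal. Any other block with a point between $\min B$ and $\max B$ also has a point outside this interval, so it crosses $B$. Hence the factors $g_i$, $i\in B$, can be moved next to each other without changing their order, and they cancel. Delete $B$ and use induction.
\end{proof}

\section{The classification of non-hyperoctahedral categories}\label{sec.nonhyp}

Up to notation, the invariants and the categories of this section are those of Mang and Weber \cite{MW21b}, and the restrictions on the invariants are those of \cite{MW21c}. The new step is Proposition~\ref{P.det}. We include short proofs of the rest in our notation.

\subsection{Heights and parameters}

The partial sums $\epsilon_1+\dots+\epsilon_i$ form a walk in $\Z$ starting at $0$. If its $i$-th step joins $h$ and $h+1$, in either direction, we call $h_i:=h$ the \emph{height} of the point $i$. Consider the group $\Z\times\{\pm1\}$ with the product $(h,\epsilon)(h',\epsilon')=(h+h',\epsilon\epsilon')$. For points $i\neq j$ put
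$$\lambda_i:=(h_i,\epsilon_i),\qquad \delta(i,j):=(h_j-h_i,-\epsilon_i\epsilon_j).$$
The subgroups of $\Z\times\{\pm1\}$ are
$$\Lambda_m:=m\Z\times\{1\},\qquad \Lambda_m^\pm:=m\Z\times\{\pm1\},\qquad \Lambda_m^-:=\langle(m,-1)\rangle,$$
where $m\ge0$ in the first two families and $m\ge1$ in the third. Given a subgroup $\Lambda$, we always write $m$ for this number.

\begin{defn}
A \emph{parameter triple} $(k,\Lambda,X)$ consists of a number $k\in\N_0$, a subgroup $\Lambda$ containing $(k,1)$, and a set $X\subset\Z$ with $X=-X=X+m$. Let $\PPP(k,\Lambda,X)$ be the set of partitions $p$ such that
\begin{itemize}
\item[(P1)] $c(p)\in k\Z$,
\item[(P2)] $\delta(i,j)\in\Lambda$ whenever $i\neq j$ lie in the same block,
\item[(P3)] $h_j-h_i\in X$ whenever $i$ and $j$ lie in crossing blocks.
\end{itemize}
Let $\OOO(k,\Lambda,X)$ be the subset in which all blocks have size two, and $\BBB(k,\Lambda,X)$ the subset in which all blocks have size at most two. If $(0,-1)\in\Lambda$, put $\SSS(k,\Lambda,X):=\PPP(k,\Lambda,X)$.
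\end{defn}

\begin{lem}\label{L.Pcat}
The sets $\OOO(k,\Lambda,X)$, $\BBB(k,\Lambda,X)$ and $\SSS(k,\Lambda,X)$ are categories in case $\OOO$, $\BBB$ and $\SSS$, respectively.
\end{lem}
\begin{proof}
All operations preserve (P1) and the restrictions on block sizes. Rotation and reflection change all heights by a common constant modulo $k$ and keep the products $\epsilon_i\epsilon_j$. A tensor product shifts the heights of the second factor by a constant. So these operations preserve (P2) and (P3).

In a contraction $\Pi_i$ we have $h_i=h_{i+1}$, and the other heights do not change. If $j$ and $j'$ are remaining points of the blocks of $i$ and $i+1$, then $\delta(j,j')=\delta(j,i)\,\delta(i+1,j')$. This gives (P2). All heights in these two blocks are congruent modulo $m$, so (P3) follows from \eqref{eq.cross}. The membership of $\mathsf{aA}$, $\mathsf{Aa}$, $\mathsf{aB}$ and $\mathsf{aAaA}$ is read off from the definition.
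\end{proof}

Conversely, let $\CC$ be a category. Let $\Lambda(\CC)$ be generated by $(k(\CC),1)$ and all $\delta(i,j)$, where $i\ne j$ lie in one block of some $p\in\CC$. Let $X(\CC)$ be the union of the sets $h_j-h_i+m\Z$, where $i,j$ lie in crossing blocks of some $p\in\CC$. Then $(k(\CC),\Lambda(\CC),X(\CC))$ is a parameter triple, called the \emph{triple of $\CC$}. Note that $\mathsf{aAaA}\in\CC$ implies $(0,-1)\in\Lambda(\CC)$.

\subsection{The triple determines the category}

\begin{prop}\label{P.det}
Let $\CC$ be a category in case $\OOO$, $\BBB$ or $\SSS$ with triple $(k,\Lambda,X)$. Then $\CC$ equals $\OOO(k,\Lambda,X)$, $\BBB(k,\Lambda,X)$ or $\SSS(k,\Lambda,X)$, respectively.
\end{prop}
\begin{proof}
By Lemma~\ref{L.cases}, $\CC$ is contained in the stated category. For the converse we compute in $\hG_\CC$. Fix a letter $o$, put $t:=(o,0)$, and define
$$y_{(h,1)}(a,\mu):=t^h\,(a,\mu)\,t^{-h-1},\qquad y_{(h,-1)}(a,\mu):=y_{(h,1)}(a,-\mu)^{-1}$$
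for $a\in A$ and $h,\mu\in\Z$. Telescoping gives, for every partition $p$,
\begin{equation}\label{eq.y}
w(p,\ell,\mu)=y_{\lambda_1}(\ell_1,\mu_1)\cdots y_{\lambda_r}(\ell_r,\mu_r)\,t^{c(p)}.
\end{equation}
We always have $y_\lambda(o,0)=1$. In cases $\BBB$ and $\SSS$, the partition $\mathsf{aB}$ gives $(a,0)=t$, so $y_\lambda(a,0)=1$ for every $a$. Taking $p\in\CC$ with $c(p)=k$, all letters $o$ and zero charge gives $t^k=1$.

\smallskip\noindent\textbf{Step 1.} \emph{The function $y_\lambda$ depends only on the coset $\lambda\Lambda$.}

Let $i<j$ lie in a block of $p\in\CC$. Label this block by $a$ and all others by $o$. Put charges $\mu$ and $-\mu$ at $i$ and $j$, and zero elsewhere. In \eqref{eq.y} only the factors at $i$ and $j$ survive, since in case $\OOO$ the block has no further point. We obtain
$$y_{\lambda_i}(a,\mu)=y_{\lambda_j}(a,-\mu)^{-1}=y_{\lambda_i\delta(i,j)}(a,\mu).$$
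An identity $y_\lambda=y_{\lambda'}$ stays valid when both indices are multiplied by $(\pm1,1)$, by conjugation with $t^{\pm1}$. It also stays valid when both are multiplied by $(0,-1)$, by taking inverses. Hence $y_\lambda=y_{\lambda\delta(i,j)}$ for all $\lambda$. Together with $t^k=1$, this proves the claim.

\smallskip\noindent\textbf{Step 2.} \emph{If $h'-h\in X$, then the values of $y_{(h,\epsilon)}$ commute with those of $y_{(h',\epsilon')}$.}

Two crossing blocks of $p\in\CC$ contain points $i<i'<j<j'$ with $i,j$ in one block and $i',j'$ in the other. Label these blocks by $a$ and $b$ and all others by $o$. Put charges $\mu,\nu,-\mu,-\nu$ at the four points and zero elsewhere. By Step 1, equation \eqref{eq.y} says that $y_{\lambda_i}(a,\mu)$ commutes with $y_{\lambda_{i'}}(b,\nu)$. Taking inverses changes either sign, conjugation by $t$ shifts both heights, and Step 1 lets us change either height by a multiple of $m$. This covers all elements of $X$.

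\smallskip\noindent\textbf{Step 3.} \emph{Every partition $p$ of the stated category lies in $\CC$.}

Take any $\ell$ and $\mu$, and put $g_i:=y_{\lambda_i}(\ell_i,\mu_i)$. By (P3) and Step 2, factors from crossing blocks commute. The product over a pair is $1$ by (P2) and Step 1. Singletons occur only in cases $\BBB$ and $\SSS$ and have charge zero, so they contribute $1$.

Larger blocks occur only in case $\SSS$. There $(0,-1)\in\Lambda$, so all $\lambda_i$ of a block lie in one coset of $\Lambda$. The partition $\mathsf{aAaA}$ with charges $\mu,\nu,-\mu-\nu,0$ shows that $\mu\mapsto y_\lambda(a,\mu)$ is a homomorphism, first for height zero and then, by conjugation, for all $\lambda$. So the product over the block is again $1$.

By (P1), \eqref{eq.y} and Lemma~\ref{L.cancel}, we get $w(p,\ell,\mu)=1$. Lemma~\ref{L.detect} gives $p\in\CC$.
\end{proof}

\subsection{The possible triples}

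\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
 & $\Lambda$ & $k$ & $X$\\
\hline
$\OOO1$ & $\Lambda_0$ & $0$ & $\Z\setminus(D\cup-D)$, where $D+D\subset D\subset\N_0$\\
$\OOO2$ & $\Lambda_0^\pm$ & $0$ & $\Z\setminus(D\cup-D)$, where $D+D\subset D\subset\N$\\
$\OOO3$ & $\Lambda_m$, $m\ge1$ & $0$ & $\Z$\\
$\OOO4$ & $\Lambda_m^\pm$, $m\ge1$ & $k\in2m\N_0$ & $\Z$\\
$\OOO5$ & $\Lambda_m^-$, $m\ge1$ & $k\in2m\N_0$ & $\Z$ or $\Z\setminus m\Z$\\
\hline
$\BBB1$ & $\Lambda_m$ or $\Lambda_m^\pm$, $m\ge0$ & $k\in m\N_0$ & any $X=-X=X+m$\\
$\BBB2$ & $\Lambda_m^-$, $m\ge1$ & $k\in2m\N_0$ & any $X=-X=X+m$\\
\hline
$\SSS$ & $\Lambda_m^\pm$, $m\ge0$ & $k\in m\N_0$ & any $X=-X=X+m$\\
\hline
\end{tabular}
\medskip
\caption{The non-hyperoctahedral categories. The sets $D$ and $X$ may be empty.}\label{t}
\end{table}

The rows $\BBB1$ and $\BBB2$ of Table~\ref{t} list all parameter triples, and the row $\SSS$ lists all those with $(0,-1)\in\Lambda$. Only case $\OOO$ imposes further restrictions.

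\begin{lem}\label{L.nec}
The triple $(k,\Lambda,X)$ of a category $\CC$ in case $\OOO$ appears in one of the rows $\OOO1$--$\OOO5$.
\end{lem}
\begin{proof}
Let $m=0$. Then $k=0$, and the two points of any pair have the same height. Put $D:=\N_0\setminus X$. Suppose that $d,d'\in D$ are positive and $d+d'\in X$. Then some $p\in\CC$ has crossing pairs at heights $h$ and $h+d+d'$. Between the first two of their four points there is an odd number of points of height $h+d$. One of them is paired with a point outside this stretch, and that pair crosses one of the two given pairs. So $d\in X$ or $d'\in X$, a contradiction. Hence $D+D\subset D$.

If $\Lambda=\Lambda_0^\pm$, some pair consists of two points of equal height and color. Between them there is an odd number of points of that height, so $0\in X$.

Now let $m\ge1$, and take a letter $a\neq o$. Step 1 of the previous proof gives
\begin{align*}
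(a,1)\,t^{m}\,(a,1)^{-1}\,t^{-m}&=1&&\text{if }(m,1)\in\Lambda,\\
(a,1)\,t^{m-1}\,(a,-1)\,t^{-m-1}&=1&&\text{if }(m,-1)\in\Lambda.
\end{align*}
By Lemma~\ref{L.normal}, the left-hand side is the word of a partition in $\CC$. Its two points labeled $a$ must form a pair. The points between them have heights $1,\dots,m$ in the first case and $1,\dots,m-1$ in the second. These heights are distinct modulo $m$, so all these points are paired with points outside. Hence $X=\Z$ in the first case and $X\supset\Z\setminus m\Z$ in the second.

It remains to consider $k$. If $\Lambda=\Lambda_m$, every pair has points of opposite colors, so $k=0$. If $\Lambda=\Lambda_m^-$, then $(k,1)\in\Lambda$ means $2m\mid k$. If $\Lambda=\Lambda_m^\pm$, then $m\mid k$, and the relation $t^k=1$ gives a partition in $\CC$ consisting of $k$ white points. Exactly $k/m$ of them have height divisible by $m$. They are paired among themselves, so $2m\mid k$.
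\end{proof}

\begin{lem}\label{L.suff}
Each category of Table~\ref{t} has the triple by which it is defined.
\end{lem}
\begin{proof}
Let $\CC$ be defined by $(k,\Lambda,X)$. Clearly $k(\CC)\in k\Z$, $\Lambda(\CC)\subset\Lambda$ and $X(\CC)\subset X$. We have to realize $k$, generators of $\Lambda$, and the elements of $X$ by partitions in $\CC$.

In cases $\BBB$ and $\SSS$, the partition consisting of $k$ white singletons realizes $k$. By inserting singletons, we can give any sequence of points prescribed heights and arrange that $c(p)=0$. So one pair together with singletons realizes any element of $\Lambda$. Two crossing pairs with $\delta=(0,1)$ at heights $0$ and $x$, together with singletons, realize any $x\in X$.

Consider case $\OOO$. If $0\in X$, it is realized by $\mathsf{aBcAbC}$. If $(0,-1)\in\Lambda$, then $0\in X$, and $(0,-1)$ is realized by $\mathsf{aBaB}$.

In rows $\OOO1$ and $\OOO2$ it remains to realize a positive $x\notin D$. Take the color pattern $\circ^{x+1}\bullet^{x+1}\circ^{x+1}\bullet^{x+1}$, in which each height $0,\dots,x$ occurs four times. If $h\in D\cup\{0\}$, pair the first occurrence of $h$ with the second and the third with the fourth. Otherwise pair the first with the fourth and the second with the third. Pairs at heights $h\le h'$ cross exactly if $h\in D\cup\{0\}$ and $h'\notin D\cup\{0\}$. In that case $h'-h\notin D$, because $D+D\subset D$. So the partition lies in $\CC$, and its pairs at heights $0$ and $x$ cross.

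In row $\OOO3$, take the pattern $\circ^{m+1}\bullet^{m+1}$. Pair the two points of height $h$ for $0<h<m$, and pair each point of height $0$ with the point of height $m$ of the opposite color. This realizes $(m,1)$. In rows $\OOO4$ and $\OOO5$, let $q$ consist of $2m$ white points with the pairs $\{i,i+m\}$. Then $q\otimes\tilde q$ realizes $(m,-1)$, and $q^{\otimes k/(2m)}$ realizes $k$. So $\Lambda(\CC)=\Lambda$ in these three rows, and Lemma~\ref{L.nec} gives $X(\CC)\supset\Z\setminus m\Z$. The element $0$ was treated above.
\end{proof}

\subsection{The classification theorem}

\begin{thm}[Theorem \ref{ThA}(1)]\label{T.nonhyp}
The categories in cases $\OOO$, $\BBB$ and $\SSS$ are exactly $\OOO(k,\Lambda,X)$, $\BBB(k,\Lambda,X)$ and $\SSS(k,\Lambda,X)$ with parameters from the corresponding rows of Table~\ref{t}. They are pairwise distinct.
\end{thm}
\begin{proof}
These sets are categories in the stated cases by Lemma~\ref{L.Pcat}. The list is complete by Proposition~\ref{P.det} and Lemma~\ref{L.nec}, and it has no repetitions by Lemma~\ref{L.suff}.
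\end{proof}

\section{The classification of hyperoctahedral categories}\label{sec.hyp}

In case $\HHH$, heights carry too little information. We replace the walk in $\Z$ by a path in a Cayley graph.

\subsection{Wall systems}

Let $N\unlhd F$ and $\Gamma:=F/N$. The \emph{Cayley graph} $Y$ has the vertex set $\Gamma$ and the edge set $\Gamma\times A$. The edge $(g,a)$ leads from $g$ to $ga$ and carries the letter $a$. Loops and parallel edges are allowed, and paths may traverse edges in either direction. A path is the same as an initial vertex together with a word. It is closed if and only if the word represents an element of $N$. For a set $\gamma$ of edges, $Y\setminus\gamma$ is the graph obtained by deleting these edges and keeping all vertices.

\begin{defn}\label{D.wall}
Consider a normal subgroup $N\unlhd F$, an equivalence relation $\sim$ on the edges of $Y$, and a reflexive symmetric relation $\bowtie$ on its classes. We call the classes \emph{walls} and write $[g,a]$ for the wall of $(g,a)$. Walls $\alpha\bowtie\beta$ are called \emph{compatible}. The triple $W=(N,\sim,\bowtie)$ is a \emph{wall system} if the following holds.
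\begin{itemize}
\item[(W1)] All edges of a wall carry the same letter, and both relations are invariant under left translation by $\Gamma$.
\item[(W2)] For every map $\phi$ from the set of walls to $A$, there is a map $\Phi\colon\Gamma\to\Gamma$ with $\Phi(ga)=\Phi(g)\,\phi([g,a])$ for all $g,a$. The induced map $(g,a)\mapsto(\Phi(g),\phi([g,a]))$ on edges sends walls into walls, and compatible walls into compatible walls.
\item[(W3)] If the walls $\alpha$ and $\gamma$ are not compatible, then $\alpha$ lies in a single connected component of $Y\setminus\gamma$, and this component contains an edge of every wall compatible with $\alpha$.
\end{itemize}
\end{defn}

We call $\Phi$ a \emph{relabeling}. By (W1), its value at one vertex can be prescribed. Axiom (W2) generalizes the $\mathrm{sS}_\infty$-invariance of normal subgroups in \cite{RW14}; see Example~\ref{E.gt}. The word ``wall'' is borrowed from geometric group theory \cite{HP98}, but our walls need not separate the graph.

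A labeled partition $(p,\ell)$ and an initial vertex define a path with the word $w(p,\ell)$. We write $e_i$ for the edge traversed at the point $i$. A block \emph{lies in} a wall if the edges of all its points do.

\begin{defn}
For a wall system $W$, let $\CC(W)$ be the set of partitions $p$ such that, for an injective labeling,
\begin{itemize}
\item[(C1)] the path of $p$ is closed,
\item[(C2)] every block lies in a wall,
\item[(C3)] crossing blocks lie in compatible walls.
\end{itemize}
\end{defn}

By (W1), the initial vertex does not matter. By (W2), if the conditions hold for one injective labeling, then they hold for every labeling.

\begin{lem}\label{L.Wcat}
The set $\CC(W)$ is a category containing $\mathsf{aAaA}$.
\end{lem}
\begin{proof}
The paths of $\mathsf{aA}$, $\mathsf{Aa}$ and $\mathsf{aAaA}$ are closed and use one edge. Tensor product, reflection and rotation correspond to concatenating closed paths, reversing them and moving their initial vertex. So they preserve (C1)--(C3).

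A labeling of $\Pi_ip$ comes from a labeling of $p$ with $\ell_i=\ell_{i+1}$. The path of $p$ then runs along $e_i=e_{i+1}$ and back, so the blocks of $i$ and $i+1$ lie in the same wall. Deleting these two steps gives the path of $\Pi_ip$. This proves (C1) and (C2), and (C3) follows from \eqref{eq.cross}.
\end{proof}

\subsection{The wall system of a category}

Let $\CC$ be a category, and let $Y$ be the Cayley graph of $\Gamma=F/N_\CC$. Consider the paths of all $p\in\CC$, with all labelings and all initial vertices. By Lemma~\ref{L.normal}, these are exactly the closed paths in $Y$. Let $\sim$ be the equivalence relation generated by $e_i\sim e_j$ for points $i,j$ in the same block. Call two walls compatible if they are equal, or if two crossing blocks of one of these labeled partitions lie in them. We denote the resulting triple by $W(\CC)$.

\begin{lem}\label{L.WC}
The triple $W(\CC)$ is a wall system.
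\end{lem}
\begin{proof}
Axiom (W1) is clear. For (W2), let $\phi$ be given. To a path assign the word obtained by replacing the letter of each edge by the value of $\phi$ on its wall. For the path of a labeled $p\in\CC$, the new word is $w(p,\ell')$ for another labeling $\ell'$, because every block lies in a wall. So closed paths yield elements of $N_\CC$. We may therefore define $\Phi(g)$ as the value in $\Gamma$ of the new word of any path from $1$ to $g$. This map sends the path of $(p,\ell)$ to a path of $(p,\ell')$, so it preserves both relations.

For (W3), let $\alpha$ and $\gamma$ be incompatible. Consider the path of a labeled $p\in\CC$, a block $B$ lying in $\alpha$, and points $i<j$ of $B$. Give all blocks contained in the open interval $(i,j)$ a letter different from that of $\gamma$. Keep the other letters and the initial vertex. The new path is again closed, so the edges of all points outside $(i,j)$ are unchanged.

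A block that meets $(i,j)$ without being contained in it therefore stays in its wall. Such a block equals or crosses $B$, so its wall is compatible with $\alpha$ and differs from $\gamma$. Thus the steps $i,\dots,j$ of the new path avoid $\gamma$, connect $e_i$ with $e_j$, and meet the walls of all these blocks.

Since $\sim$ is generated by such pairs $e_i,e_j$, the wall $\alpha$ lies in one component of $Y\setminus\gamma$. If $\beta\ne\alpha$ is compatible with $\alpha$, we can choose $p,B,i,j$ so that a block lying in $\beta$ has points inside and outside $(i,j)$. Hence the component contains an edge of $\beta$.
\end{proof}

\begin{prop}\label{P.CWC}
If $\mathsf{aAaA}\in\CC$, then $\CC(W(\CC))=\CC$.
\end{prop}
\begin{proof}
The inclusion $\supset$ holds by definition. For the converse we compute in $\hG_\CC$. The partition $\mathsf{aAaA}$ with charges $\mu,0,\nu,-\mu-\nu$ gives
$$(a,\mu)\,(a,0)^{-1}\,(a,\nu)=(a,\mu+\nu).$$
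Hence $(a,\mu)=s_a^\mu\,(a,0)$, where $s_a:=(a,1)(a,0)^{-1}$. The words with zero charge show that $a\mapsto(a,0)$ defines a homomorphism $\iota\colon\Gamma\to\hG_\CC$. For an edge $e=(g,a)$ put $s_e:=\iota(g)s_a\iota(g)^{-1}$. Then
$$\iota(g)\,(a,\mu)\,\iota(ga)^{-1}=s_e^\mu=\iota(ga)\,(a,-\mu)^{-1}\,\iota(g)^{-1}.$$
So, if the path of a labeled partition $p$ starts at $g$ and is closed, telescoping gives
\begin{equation}\label{eq.s}
\iota(g)\,w(p,\ell,\mu)\,\iota(g)^{-1}=s_{e_1}^{\mu_1}\cdots s_{e_r}^{\mu_r}.
\end{equation}

For $p\in\CC$ the left-hand side is $1$. Charges $1,-1$ at two points of a block show that $s_e$ depends only on the wall $\alpha$ of $e$, so we may write $s_\alpha$. Charges $1,1,-1,-1$ at four alternating points of two crossing blocks show that $s_\alpha$ commutes with $s_\beta$ whenever $\alpha\bowtie\beta$.

Now let $p\in\CC(W(\CC))$, with an injective labeling and any charge. By (C2) and (C3), the elements $s_{e_i}^{\mu_i}$ satisfy the hypotheses of Lemma~\ref{L.cancel}. By (C1) and \eqref{eq.s}, we get $w(p,\ell,\mu)=1$. Lemma~\ref{L.detect} gives $p\in\CC$.
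\end{proof}

\subsection{Every wall system comes from a category}

Fix a wall system $W$. The \emph{wall partition} of a closed path has one point for each step. The point is white if the step follows the direction of its edge, and two points are in the same block if their edges are in the same wall. A wall partition may violate (C3). The next lemma removes the forbidden crossings while keeping chosen blocks intact.

\begin{lem}\label{L.refine}
Let $p$ be the wall partition of a closed path, and let $\FFF$ be a set of at most two of its blocks. If there are two, suppose that they cross and lie in compatible walls. Then some $q\in\CC(W)$ is finer than $p$ and has the members of $\FFF$ among its blocks.
\end{lem}
\begin{proof}
We fix the length and use downward induction on the number of blocks. After a relabeling, we may assume that distinct blocks of $p$ have distinct letters. This changes neither $p$ nor the hypothesis on $\FFF$. Call two blocks \emph{conflicting} if they cross and lie in incompatible walls. If there is no conflict, take $q=p$.

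Otherwise choose conflicting blocks $B_1,B_2$, with $B_1\in\FFF$ if some member of $\FFF$ is in a conflict. Let $\alpha$ and $\gamma$ be their walls. With this choice,
\begin{itemize}
\item[($*$)] every member of $\FFF$ that equals or crosses $B_1$ lies in a wall compatible with $\alpha$.
\end{itemize}
Indeed, either $B_1\in\FFF$ and this follows from the hypothesis, or no member of $\FFF$ is in a conflict.

Arrange the points on a circle. There are two points of $B_1$ such that both open arcs between them meet $B_2$. Since two members of $\FFF$ cross, one of these arcs, say $I$, contains no member of $\FFF$ entirely.

Let $K$ be the component of $Y\setminus\gamma$ that contains $\alpha$ by (W3). Let $\Phi$ be the relabeling that gives $\gamma$ a letter not occurring on the path, keeps the letters of all other walls, and fixes a vertex of $K$. Then $\Phi$ fixes all vertices and edges of $K$. Every wall $\beta\bowtie\alpha$ has an edge in $K$ by (W3), so $\Phi(\beta)\subset\beta$ by (W2).

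The part of the path along $I$ begins and ends at endpoints of edges of $\alpha$, hence in $K$. Replacing this part by its image under $\Phi$ gives a new closed path. Let $p'$ be its wall partition. The letters have changed exactly on $B_2\cap I$, so $p'$ is strictly finer than $p$ by (W1).

Let $B\in\FFF$ lie in the wall $\beta$. If $B$ misses $I$, its edges are unchanged. Otherwise $B$ has points both in and outside $I$, so it equals or crosses $B_1$. Then $\beta\bowtie\alpha$ by ($*$), and $\Phi(\beta)\subset\beta$. In both cases $B$ still lies in $\beta$, so it is a block of $p'$. The induction hypothesis now applies to the new path and $\FFF$.
\end{proof}

\begin{prop}\label{P.WCW}
For every wall system $W$ we have $W(\CC(W))=W$.
\end{prop}
\begin{proof}
Write $W=(N,\sim,\bowtie)$ and $W(\CC(W))=(N',\sim',\bowtie')$. If $q$ is finer than the wall partition of a closed path, then that path is the path of a labeling of $q$. So Lemma~\ref{L.refine} with $\FFF=\emptyset$ gives $N\subset N'$, and (C1) gives $N'\subset N$. The two Cayley graphs therefore coincide.

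By (C2), $e\sim'e'$ implies $e\sim e'$. Conversely, let $e\sim e'$. Take a closed path through both edges, and apply Lemma~\ref{L.refine} with $\FFF$ consisting of the block of their wall. This gives $e\sim'e'$. So the walls coincide.

By (C3), $\alpha\bowtie'\beta$ implies $\alpha\bowtie\beta$. Conversely, let $\alpha\bowtie\beta$ be distinct. Take a closed path that visits edges of $\alpha,\beta,\alpha,\beta$ in this order. The blocks of these two walls cross. Applying Lemma~\ref{L.refine} to them gives $\alpha\bowtie'\beta$.
\end{proof}

\subsection{The classification theorem}

\begin{thm}[Theorem \ref{ThA}(2)]\label{T.hyp}
The map $W\mapsto\CC(W)$ is a bijection from wall systems to categories containing $\mathsf{aAaA}$, with inverse $\CC\mapsto W(\CC)$. The category $\CC(W)$ is hyperoctahedral if and only if $ab^{-1}\notin N$ for distinct letters $a,b$.
\end{thm}
\begin{proof}
The maps are well defined by Lemmata \ref{L.Wcat} and \ref{L.WC}. They are mutually inverse by Propositions \ref{P.CWC} and \ref{P.WCW}. For the partition $\mathsf{aB}$, conditions (C2) and (C3) are void, and (C1) says that $ab^{-1}\in N$.
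\end{proof}

\subsection{Some explicit families}

\begin{ex}\label{E.gt}
Let $N\unlhd F$ be \emph{$\mathrm{sS}_\infty$-invariant}, that is, invariant under all endomorphisms induced by maps $A\to A$. Take one wall for each letter, and let all walls be compatible. This is a wall system. Its category $\GGG(N)$ consists of the partitions whose injectively labeled word lies in $N$. These are the group-theoretical categories of \cite{RW14,Maa21}.
\end{ex}

\begin{ex}
Let $F_0$ be the kernel of the exponent sum $F\to\Z$. It is free of infinite rank and has a basis containing $ab^{-1}$. Let $N$ be a proper fully invariant subgroup of $F_0$, so that $N\unlhd F$ and $ab^{-1}\notin N$. Fix $m\in\N_0$. Put $(g,a)\sim(g',a)$ if the exponent sums of $g$ and $g'$ agree modulo $m$, and let all walls be compatible. Changing the letters of the walls keeps exponent sums and acts on $F_0$ as an endomorphism, which preserves $N$. So (W2) holds, while (W1) is clear and (W3) is void.

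There is a continuum of such subgroups $N$ \cite{Ols70}, and distinct pairs $(N,m)$ give distinct hyperoctahedral categories. For $m\neq1$ they contain neither $\mathsf{aaBB}$ nor $\mathsf{aaAA}$, so they are neither globally colorized nor group-theoretical.
\end{ex}

We now solve the axioms for the categories containing $\mathsf a^d\mathsf B^d$, where $d$ is a prime. For $k\in d\N_0$ let
$$\Gamma_{d,k}:=\langle A\mid a^d=b^d,\ a^k=1\text{ for all }a,b\in A\rangle.$$
This is the free product of the groups $\langle a\rangle\cong\Z_k$ amalgamated over the central subgroup $\langle a^d\rangle$. Call the cosets $g\langle a\rangle$ \emph{lines} and the cosets $g\langle a^d\rangle$ \emph{nodes}. We identify the line $g\langle a\rangle$ with the set of edges $(ga^j,a)$, $j\in\Z$. Lines and nodes, joined by inclusion, form the Bass--Serre tree of the amalgam \cite{Ser80}.

The exponent sum gives each node a height in $\Z_d$, and each line has exactly one node of each height. The \emph{profile} of two distinct lines is the sequence of heights of the nodes on the geodesic between them. The profiles are exactly the non-empty finite sequences in $\Z_d$ whose neighboring entries differ. A set $\Omega$ of profiles, possibly empty, is \emph{closed} if it is stable under adding a constant, under reversal, and under passing to subsequences that are profiles. For such a set, let $W(d,k,\Omega)$ consist of the kernel of $F\to\Gamma_{d,k}$, the lines as walls, and the relation in which two distinct lines are compatible if their profile lies in $\Omega$.

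\begin{prop}\label{P.prime}
Let $d$ be a prime. The hyperoctahedral categories containing $\mathsf a^d\mathsf B^d$ are the following, without repetitions:
\begin{enumerate}
\item $\GGG(N)$, where $N$ is $\mathrm{sS}_\infty$-invariant, $a^db^{-d}\in N$ and $ab^{-1}\notin N$;
\item $\CC(W(d,k,\Omega))$, where $k\in d\N_0$ and $\Omega$ is closed.
\end{enumerate}
\end{prop}
\begin{proof}
We first check that $W(d,k,\Omega)$ is a wall system. Axiom (W1) is clear. Changing the letters of lines turns defining relators into defining relators, so the map $\Phi$ of (W2) exists. It sends lines to lines and nodes to nodes, and it shifts heights by a constant. The geodesic between the images of two lines arises from the image of their geodesic by deleting backtracks. So $\Phi$ preserves compatibility. If $\alpha\bowtie\beta$, then all lines on the geodesic from $\alpha$ to $\beta$ are compatible with $\alpha$, and their union is connected in $Y$. This gives (W3). All the listed categories are hyperoctahedral and contain $\mathsf a^d\mathsf B^d$, and they are distinct by Theorem~\ref{T.hyp}.

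Conversely, let $\CC$ be such a category, with $k=k(\CC)$ and $\Gamma=F/N_\CC$. We have $a^j=1$ in $\Gamma$ exactly if $j\in k\Z$. For $a\ne b$, the subgroup $\{j\mid a^j=b^j\}$ contains $d$ but not $1$, so it equals $d\Z$. Hence $d\mid k$, and there is a quotient map $\Gamma_{d,k}\to\Gamma$. The partition $\mathsf a^d\mathsf B^d$ gives $(g,a)\sim(ga,a)$, so every line is mapped into a wall of $W(\CC)$.

\emph{Suppose that two distinct lines are mapped into the same wall.} Choose them at minimal distance, and let $L_0,\dots,L_r$ be the lines on their geodesic. Consecutive lines have different letters, so $r\ge2$. By minimality, the wall of $L_1$ differs from the walls of all the other $L_i$. Take a path from $L_0$ to $L_r$ along these lines. Its part in $L_1$ has an exponent $j$ not divisible by $d$. Relabel the wall of $L_1$ by an arbitrary letter $b$ and all other walls by $a$. This gives $[1,a]=[b^j,a]$. So the stabilizer of $[1,a]$ contains $b^j$ and $b^d=a^d$, and hence $b$. Therefore there is only one wall for each letter.

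If the walls of $a$ and $b$ were incompatible, then by (W3) the graph $Y$ would stay connected after deleting the edges with letter $b$. So $b$ would be a word in the other letters. Substituting $a$ for these gives $b=a^i$ for some $i$, and substituting $a$ for $b$ gives $a=a^i$. This contradicts $a\neq b$ in $\Gamma$. Hence $\CC=\GGG(N_\CC)$.

\emph{Suppose that distinct lines are mapped into distinct walls.} An element of the kernel of $\Gamma_{d,k}\to\Gamma$ then fixes the line $\langle a\rangle$. So it is a power of $a$, and therefore trivial. Thus $\Gamma=\Gamma_{d,k}$, and the walls are the lines.

Let $L_0,\dots,L_r$ be the lines on a geodesic with $L_0\bowtie L_r$ and profile $(x_1,\dots,x_r)$. Let $M_0,\dots,M_s$ be the lines on any geodesic whose profile is a subsequence $(x_{i_1},\dots,x_{i_s})$. Put $i_0:=0$ and $i_{s+1}:=r+1$. Give $L_j$ the letter of $M_l$ for $i_l\le j<i_{l+1}$, and let the relabeling $\Phi$ send the $i_1$-th node of the first geodesic to the first node of the second. Then $\Phi$ preserves heights. A line is determined by its letter and one node, and a node of a line is determined by its height. So $\Phi(L_j)=M_l$ for $i_l\le j<i_{l+1}$, by induction on $l$. Hence $M_0\bowtie M_s$. Together with (W1) and symmetry, this shows that $\bowtie$ is given by a closed set of profiles.
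\end{proof}

\begin{rem}
The table of \cite{Gro18} can now be read off. A non-hyperoctahedral category is globally colorized exactly if $(1,-1)\in\Lambda$. This leaves three families in case $\OOO$, four in case $\BBB$ and two in case $\SSS$. In case $\HHH$, take $d=2$ in Proposition~\ref{P.prime}. A closed set then consists of all profiles of length less than some $s\in\N\cup\{\infty\}$. In the notation of \cite{Gro18}, the value $s=1$ gives $\HHH_{\rm glob}(k)$, the other values give $\HHH_\pi(k,s)$, and the categories $\GGG(N)$ are the $\HHH_A(k)$.
\end{rem}

\section{Quantum groups corresponding to non-hyperoctahedral categories}\label{sec.qg}

\subsection{Unitary easy quantum groups}

Fix $n\in\N$. For an $n\times n$ matrix $u$ over a $*$-algebra, write $u^{(1)}:=u$ and $u^{(-1)}:=\bar u=(u_{ij}^*)$. We call $u$ \emph{biunitary} if $u$ and $\bar u$ are unitary. A biunitary matrix is \emph{bistochastic} if its rows sum to $1$, and \emph{magic} if in addition its entries are projections.

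For a partition $p$ of length $r$, let $\xi_p\in(\C^n)^{\otimes r}$ be the sum of the standard basis vectors whose multi-index is constant on the blocks. The easy quantum group $G$ of a category $\CC$ has a biunitary fundamental representation $u$ with the following property \cite{TW17}: the fixed vectors of $u^{(\epsilon_1)}\otimes\dots\otimes u^{(\epsilon_r)}$ are spanned by the $\xi_p$ with $p\in\CC$ of colors $\epsilon_1,\dots,\epsilon_r$. We work with the Hopf $*$-algebra $O(G)$ generated by the entries of $u$. Its enveloping C*-algebra is $C(G)$.

We use two standard consequences of Tannaka--Krein duality (\cite{Wor88}; see also \cite{Fre17,Gro20}). First, the spaces of fixed vectors determine $(O(G),u)$. Second, consider the universal $*$-algebra generated by finitely many biunitary matrices, subject to relations saying that given vectors are fixed by given tensor products of these matrices and their conjugates. It is the Hopf $*$-algebra of a compact matrix quantum group. All fixed vectors of such tensor products arise from the given ones and from those expressing biunitarity by tensor products, contractions, rotations, reflections and linear combinations.

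\subsection{The crossed product construction}

Let $\CC$ be a category from Table~\ref{t} with triple $(k,\Lambda,X)$. Let $\AAA$ be the universal $*$-algebra generated by the entries of $n\times n$ matrices $v_h$, $h\in\Z$, subject to the following relations.
\begin{enumerate}
\item Each $v_h$ is biunitary in case $\OOO$, bistochastic in case $\BBB$, and magic in case $\SSS$.
\item $v_{h+g}=v_h^{(\epsilon)}$ for all $(g,\epsilon)\in\Lambda$.
\item If $h'-h\in X$, the entries of $v_h$ commute with those of $v_{h'}$ and $\bar v_{h'}$.
\end{enumerate}
So $\AAA$ is a graph product with one factor for each element of $\Z_m$, and the factors are made commutative if $0\in X$. Since $(k,1)\in\Lambda$, the shift of the index is an action of $\Z_k$. The crossed product $\AAA\rtimes\Z_k$ is generated by $\AAA$ and a unitary $z$ with $z^k=1$ and $zv_hz^*=v_{h+1}$.

\begin{thm}[Theorem \ref{ThB}]\label{T.qg}
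Let $G$ be the easy quantum group of $\CC$. Then $u\mapsto v_0z$ defines an isomorphism of $O(G)$ onto the $*$-subalgebra of $\AAA\rtimes\Z_k$ generated by the entries of $v_0z$.
\end{thm}
\begin{proof}
Put $v:=v_0$, and consider a tensor product of copies of $v$, $\bar v$, $z$ and $z^*$. Regard the factors $v$ and $\bar v$ as white and black points. Define the height of a point as the total exponent of $z$ to its left, and let $c$ be the total exponent of $z$ in the whole product. Call a partition of these points \emph{allowed} if it satisfies (P1)--(P3) with this meaning of $h_i$ and $c$, as well as the restriction on block sizes of the case at hand. We claim that the fixed vectors are spanned by the $\xi_p$ with $p$ allowed.

The algebra $\AAA\rtimes\Z_k$ is generated by the biunitary matrices $v$ and $z$. Each of its other defining relations says that $\xi_p$ is fixed for some allowed $p$:
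\begin{itemize}
\item $z^k=1$ corresponds to the empty partition on $z^k$;
\item (1) corresponds to the singleton on $v$ in cases $\BBB$ and $\SSS$, and also to the one-block partitions on $v^{\otimes2}$ and $v^{\otimes 3}$ in case $\SSS$;
\item (2) corresponds to the pair on $v\otimes z^g\otimes v^{(-\epsilon)}\otimes z^{-g}$;
\item (3) corresponds to two crossing pairs with $\delta=(0,1)$ whose heights differ by an element of $X$.
\end{itemize}
The allowed partitions are closed under the four operations by the computation in Lemma~\ref{L.Pcat}; cancelling $z$ against $z^*$ changes no height. So every fixed vector is a combination of vectors $\xi_p$ with $p$ allowed.

Conversely, let $p$ be allowed. Since $z^c=1$, the tensor product equals $v_{h_1}^{(\epsilon_1)}\otimes\dots\otimes v_{h_r}^{(\epsilon_r)}$. By (1), (2) and (P2), the vector of each single block is fixed by the product of the factors in that block. By (3) and (P3), the flip of two factors from crossing blocks is an intertwiner. As in Lemma~\ref{L.cancel}, such flips turn a block $B$ with $\max B-\min B$ minimal into an interval. Induction on the number of blocks shows that $\xi_p$ is fixed. This proves the claim.

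Finally, $vz$ is a biunitary representation with conjugate $z^*\bar v$. For tensor products of these two representations, the heights and the number $c$ defined above agree with those of Section~\ref{sec.nonhyp}. So the allowed partitions are exactly the elements of $\CC$. Hence $vz$ and $u$ have the same spaces of fixed vectors, which proves the theorem.
\end{proof}

\begin{rem}
For $\Lambda=\Lambda_1^\pm$ the element $z$ is central, and the construction is the tensor complexification used in \cite{TW17,Gro18}. For $X=\emptyset$ and $\Lambda=\Lambda_k$ or $\Lambda_k^\pm$, it is the free complexification. For $U_n\subset G\subset U_n^+$, a closely related description by wreath graph products is due to Mang \cite[Chapter 3]{Man22}. The hyperoctahedral easy quantum groups are classified through their categories by Theorem~\ref{T.hyp}, but we do not give a product construction for them.
\end{rem}

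\begin{thebibliography}{MW21b}

\bibitem[BS09]{BS09} T. Banica and R. Speicher, \emph{Liberation of orthogonal Lie groups}, Adv. Math. 222 (2009), 1461--1501.

\bibitem[Fre17]{Fre17} A. Freslon, \emph{On the partition approach to Schur--Weyl duality and free quantum groups}, Transform. Groups 22 (2017).

\bibitem[FGS26]{FGS26} A. Freslon, D. M. Gerontogiannis and A. Skalski, \emph{Quantum isometry groups of log-Laplacians on Cuntz--Krieger algebras}, arXiv:2601.02835.

\bibitem[Gro18]{Gro18} D. Gromada, \emph{Classification of globally colorized categories of partitions}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 21 (2018), arXiv:1805.10800.

\bibitem[Gro20]{Gro20} D. Gromada, \emph{Gluing compact matrix quantum groups}, arXiv:2006.13656.

\bibitem[HP98]{HP98} F. Haglund and F. Paulin, \emph{Simplicit\'e de groupes d'automorphismes d'espaces \`a courbure n\'egative}, Geom. Topol. Monogr. 1 (1998).

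\bibitem[Maa21]{Maa21} L. Maa\ss en, \emph{Representation categories of compact matrix quantum groups}, PhD thesis, RWTH Aachen, 2021.

\bibitem[Man22]{Man22} A. Mang, \emph{Classification and homological invariants of compact quantum groups of combinatorial type}, PhD thesis, Saarland University, 2022, doi:10.22028/D291-39286.

\bibitem[Man24]{Man24} A. Mang, \emph{First cohomology with trivial coefficients of all unitary easy quantum group duals}, SIGMA 20 (2024), 082.

\bibitem[MW20]{MW20} A. Mang and M. Weber, \emph{Categories of two-colored pair partitions, Part I: Categories indexed by cyclic groups}, Ramanujan J. 53 (2020).

\bibitem[MW21a]{MW21a} A. Mang and M. Weber, \emph{Categories of two-colored pair partitions, Part II: Categories indexed by semigroups}, J. Combin. Theory Ser. A 180 (2021).

\bibitem[MW21b]{MW21b} A. Mang and M. Weber, \emph{Non-hyperoctahedral categories of two-colored partitions, Part I: New categories}, J. Algebraic Combin. (2021), arXiv:1907.11417.

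\bibitem[MW21c]{MW21c} A. Mang and M. Weber, \emph{Non-hyperoctahedral categories of two-colored partitions, Part II: All possible parameter values}, Appl. Categ. Structures 29 (2021), 951--982.

\bibitem[Ols70]{Ols70} A. Yu. Ol'shanskii, \emph{On the problem of a finite basis of identities in groups}, Izv. Akad. Nauk SSSR Ser. Mat. 34 (1970).

\bibitem[RW14]{RW14} S. Raum and M. Weber, \emph{The combinatorics of an algebraic class of easy quantum groups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 17 (2014).

\bibitem[RW16]{RW16} S. Raum and M. Weber, \emph{The full classification of orthogonal easy quantum groups}, Comm. Math. Phys. 341 (2016), 751--779.

\bibitem[Ser80]{Ser80} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[TW17]{TW17} P. Tarrago and M. Weber, \emph{Unitary easy quantum groups: the free case and the group case}, Int. Math. Res. Not. (2017), arXiv:1512.00195.

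\bibitem[TW18]{TW18} P. Tarrago and M. Weber, \emph{The classification of tensor categories of two-colored noncrossing partitions}, J. Combin. Theory Ser. A 154 (2018), arXiv:1509.00988.

\bibitem[Wor88]{Wor88} S. L. Woronowicz, \emph{Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups}, Invent. Math. 93 (1988), 35--76.

\end{thebibliography}

\end{document}
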